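\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Plane}{\mathbb{R}^2}
\newcommand{\VD}{\mathsf{VD}}
\newcommand{\FVD}{\mathsf{FVD}}
\newcommand{\CVD}{\mathsf{CVD}}
\newcommand{\mCVD}{\overline{\mathsf{CVD}}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp Bounds for Higher-Order Color Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bae, Oliver, and Papadopoulou proved that the minimal and maximal order-$k$ color Voronoi diagrams of $n$ colored sites have at most $4k(n-k)-2n$ vertices. The bound holds for the two diagrams together in the case of points under a convex distance function, and for each diagram separately in the case of abstract sites. We strengthen it to
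\[ 4k(p-k)+2n-4p, \]
where $p\le n$ is the number of faces of the minimal order-$1$ color diagram. The new bound holds for both diagrams together in the case of points, and for the minimal diagram whenever Voronoi regions are nonempty and connected. The same formula, with a cluster number in place of $p$, bounds the maximal diagram. Both individual bounds are attained exactly for all values of the parameters, including the number of colors. As a consequence, the order-$k$ Voronoi diagram of $m$ disjoint simple polygons with $N$ corners has worst-case complexity $\Theta(k(m-k)+N)$; the best previous bound was $O(\min\{k(N-k),(m-k)^2N\})$. We also show that the original Clarkson--Shor bound holds for colored configurations under every color assignment.
\end{abstract}

\section{Introduction}

Consider a set $S$ of $n$ \emph{sites}, partitioned into nonempty \emph{color classes} $S_1,\dots,S_m$, and a continuous distance function $\delta_s\colon\Plane\to\Real$ for each site $s$. The distance to a color $a$ can be measured in two ways:
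\[ d_a(x):=\min_{s\in S_a}\delta_s(x)\qquad\text{or}\qquad \bar d_a(x):=\max_{s\in S_a}\delta_s(x). \]
Let $1\le k\le m-1$. The \emph{minimal} order-$k$ color Voronoi diagram $\CVD_k(S)$ groups the points $x$ by the set of $k$ colors with smallest $d_a(x)$. The \emph{maximal} diagram $\mCVD_k(S)$ groups them by the set of $k$ colors with largest $\bar d_a(x)$. We write $\nu_k$ and $\bar\nu_k$ for their numbers of vertices. Several classical structures arise in this way.
\begin{itemize}
\item For $m=n$, they are the ordinary Voronoi diagrams of orders $k$ and $n-k$~\cite{Lee,Bohler}.
\item For $k=m-1$, they are the farthest color and the Hausdorff Voronoi diagrams~\cite{MPSS,EGS,Pap}.
\item If each color consists of the corners and edges of one polygon, then $\CVD_k(S)$ is the order-$k$ Voronoi diagram of the polygons.
\end{itemize}

Bae, Oliver, and Papadopoulou~\cite{BOP25} introduced these diagrams. They proved $\nu_k+\bar\nu_k\le 4k(n-k)-2n$ under conditions that hold for point sites. In a sequel~\cite{BOP26} they obtained the same bound for each of $\nu_k$ and $\bar\nu_k$ in the setting of abstract Voronoi diagrams. These bounds charge about $4k$ vertices to every site. We show that this price is paid only once for each connected group of equally colored sites, and that every further site costs at most two vertices. Define
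\[ \Phi_k(n,p):=4k(p-k)+2n-4p\;=\;\bigl(4k(n-k)-2n\bigr)-4(k-1)(n-p). \]
Let $p$ be the number of faces of $\CVD_1(S)$. When Voronoi regions are nonempty and connected, $p$ is the number of components left in the Delaunay graph after its bichromatic edges are deleted, so $m\le p\le n$. We prove the following.

\begin{enumerate}[(1)]
\item If Voronoi regions are nonempty and connected, then $\nu_k\le\Phi_k(n,p)$ (Theorem~\ref{thm:min}). Under further conditions, and in particular for points under any convex distance function, $\nu_k+\bar\nu_k\le\Phi_k(n,p)$ (Theorem~\ref{thm:total} and Corollary~\ref{cor:points}).

\item If farthest-site faces are unbounded and bisectors have two ends, then $\bar\nu_k\le\Phi_k(n,q)$ whenever $S$ splits into $q$ pairwise separated monochromatic clusters (Theorem~\ref{thm:max}). One may always take $q=n$. For points with no singleton color we also prove $\bar\nu_k\le(2k-1)n-2k^2$, which is exactly half of the earlier bound (Theorem~\ref{thm:half}).

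\item The bounds $\nu_k\le\Phi_k(n,p)$ and $\bar\nu_k\le\Phi_k(n,q)$ are attained for all $k<m\le p\le n$ and all $k<m\le q\le n$, respectively (Theorems~\ref{thm:tightmin} and~\ref{thm:tightmax}).

\item The order-$k$ Voronoi diagram of $m$ disjoint simple polygons with $N$ corners has at most $4k(m-k)+4(N-m)$ vertices. Its worst-case complexity is $\Theta(k(m-k)+N)$ for every $k$ (Corollary~\ref{cor:polygons}).

\item For every color assignment, the number of colored configurations of weight at most $k$ is $O(k^d\,T_0(d+\lfloor n/k\rfloor))$, where $d$ objects define a configuration and $T_0$ bounds the number of conflict-free ones (Theorem~\ref{thm:cs}). Hence $n$ colored points in $\Real^d$ have $O(k^{\lceil d/2\rceil}n^{\lfloor d/2\rfloor})$ colored $(\le k)$-facets.
\end{enumerate}

For polygons, the best previous bound was $O(\min\{k(N-k),(m-k)^2N\})$~\cite{BOP26}. For example, when $k=m/2$ and $N=m^2$ it gives $O(m^3)$, while the truth is $\Theta(m^2)$. Bounds that depend on how the colors interleave were known for the extreme order $k=m-1$. Cheong et al.~\cite{Cheong} showed that the farthest-polygon diagram has linear size. The same is true of the Hausdorff diagram of clusters with disjoint convex hulls~\cite{EGS}, and finer bounds in terms of crossings and straddles appear in~\cite{Pap,MPSS}. Our results extend the two linear bounds to all orders. Result~(5) answers a question of~\cite{BOP25}, where the bound on $(\le k)$-facets has an extra factor $m^{\lfloor d/2\rfloor-1}$ unless the classes are balanced.

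The planar bounds do not use random sampling. We express $\nu_k$ through the Euler characteristics of the sets on which a given color is among the $i$ nearest. Counting order by order with Euler's formula goes back to Lee~\cite{Lee}, and Biswas et al.~\cite{Biswas} used Euler characteristics of sublevel sets for this purpose in $\Real^3$. We use the formalism of integration against the Euler characteristic~\cite{Viro}. The treatment of unbounded edges through circular sequences is due to Bohler et al.~\cite{Bohler} and, for colors, to~\cite{BOP26}. The additional difficulty here is that two colors need not change order at infinity at all. Lemma~\ref{lem:trade} shows that the missing unbounded edges are compensated by a drop in Euler characteristic.

Section~\ref{sec:euler} derives the counting identity and Section~\ref{sec:upper} the upper bounds. Section~\ref{sec:tight} gives the matching constructions, and Section~\ref{sec:appl} treats points and polygons. Section~\ref{sec:cs}, which is independent of the others, concerns the Clarkson--Shor framework. Section~\ref{sec:concl} lists what remains open.

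\section{Color Voronoi diagrams and Euler characteristics}\label{sec:euler}

We make the customary finiteness assumption: the plane decomposes into finitely many cells (points, open arcs, and open disks), on each of which the order of the values $\delta_s$ is constant. We fix a large closed curve $\Gamma$, the \emph{curve at infinity}, outside which the decomposition consists of disjoint rays starting on $\Gamma$ and the sectors between them. Only the order of the values matters, so our arguments also apply to abstract bisector systems.

We also assume \emph{general position}:
\begin{itemize}
\item no four values $\delta_s(x)$ coincide;
\item two values coincide only along curves (their \emph{bisector}) across which they change order;
\item three values coincide only at isolated points, where the three bisectors cross.
\end{itemize}
Let $n_a:=|S_a|$. For $s\in S_a$, let $V_s$ be the open region of $s$ in the nearest-site diagram $\VD(S_a)$. Let $G_a$ be the complement of the union of these regions. General position implies the following.
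\begin{description}
\item[G1] The three properties above hold for the functions $d_a$.
\item[G2] $G_a$ is a graph without isolated vertices, and each of its edges separates two different regions.
\item[G3] $G_a$ meets a curve $\{d_a=d_b\}$ only by crossing it, at interior points of edges of $G_a$ where no third color is tied with $a$.
\end{description}

Fix $k$ with $1\le k\le m-1$. For colors $a\ne b$ and $s\in S_a$, define
\[ r_a(x):=|\{c: d_c(x)\le d_a(x)\}|,\qquad Y_{a,i}:=\{r_a\le i\},\qquad Y_s:=V_s\cap Y_{a,k},\qquad D_{ab}:=\{d_a<d_b\}. \]
These sets are open, and $Y_{a,1}\subseteq Y_{a,2}\subseteq\cdots$. If $Y_{a,j}=\Plane$, then
\begin{equation}\label{eq:rank}
\sum_{i=1}^{j}\bigl(1-\one_{Y_{a,i}}\bigr)=r_a-1=\sum_{b\ne a}\bigl(1-\one_{D_{ab}}\bigr).
\end{equation}

For a union $X$ of cells, let $\chi(X)$ be the sum of $(-1)^{\dim}$ over its cells. A linear identity between indicator functions gives the same identity between Euler characteristics. We use two standard facts.
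\begin{itemize}
\item If $X\subseteq\Plane$ is open, then $\chi(X)$ is its number of components minus its number of \emph{holes}, that is, bounded components of $\Plane\setminus X$. There is at least one hole if $\Gamma\subset X\ne\Plane$.
\item If $X$ is a graph, then $2\chi(X)=\sum_v(2-\deg v)-\ell$, where $\ell$ counts the \emph{loose ends}: ends of edges that go to infinity or to a point not in $X$.
\end{itemize}

Let $t_i$ count the ties of three colors at which exactly $i-1$ colors are strictly nearer, with $t_0=0$. Let $\beta_a:=|G_a\cap\partial Y_{a,k}|$. This counts the points at which two sites of color $a$ and one site of another color are tied, each being nearest in its color, and exactly $k-1$ colors are strictly nearer. Such points are the degree-$2$ vertices of $\CVD_k(S)$. Thus, as in~\cite[Lemma~1]{BOP25},
\[ \nu_k=t_{k-1}+t_k+\sum_a\beta_a . \]
A \emph{swap of level $i$} is a tie of two colors on $\Gamma$ at which exactly $i-1$ colors are strictly nearer. Let $u_i$ be the number of these, and put $U_j:=u_1+\dots+u_j$ and $g_a:=|G_a\cap Y_{a,k}\cap\Gamma|$. Finally, for $0\le j\le k$, set
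\[ y_{a,i}:=\begin{cases}2\chi(Y_{a,i}), & i<k,\\ 2\chi(Y_{a,k})+\beta_a, & i=k,\end{cases}
\qquad A_j:=\sum_a\sum_{i=1}^{j}y_{a,i}-j(j+1)-U_j. \]

\begin{lemma}\label{lem:identity}
$\nu_k=A_{k-1}+A_k$.
\end{lemma}
\begin{proof}
Let $i\le k$, and let $H_i$ be the set on which the $i$-th and $(i+1)$-st smallest values $d_a$ coincide. It is a graph with $u_i$ loose ends and $t_i+t_{i-1}$ vertices of degree $3$; any other vertices have degree $2$. So $2\chi(H_i)=-t_i-t_{i-1}-u_i$.

The function $\sum_a\one_{Y_{a,i}}$ equals $i$ outside $H_i$. On $H_i$ it equals $i-1$, except at the $t_{i-1}$ vertices with $i-2$ strictly nearer colors, where it equals $i-2$. Therefore
\begin{equation}\label{eq:level}
2\sum_a\chi(Y_{a,i})=2i-2\chi(H_i)-2t_{i-1}=2i+t_i-t_{i-1}+u_i.
\end{equation}
Summing over $i$ gives $A_{k-1}=t_{k-1}$ and $A_k=t_k+\sum_a\beta_a$.
\end{proof}

\begin{lemma}\label{lem:top}
$y_{a,k}\le 2\sum_{s\in S_a}\chi(Y_s)-g_a$.
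\end{lemma}
\begin{proof}
The set $Y_{a,k}$ is the disjoint union of the sets $Y_s$ and the graph $G_a\cap Y_{a,k}$. This graph has no vertex of degree less than $2$ by G2, and it has $\beta_a+g_a$ loose ends by G3. Hence $2\chi(G_a\cap Y_{a,k})\le-\beta_a-g_a$.
\end{proof}

The maximal diagram is the minimal diagram of the functions $-\delta_s$. We mark the sets and counts associated with these functions by a bar. Both lemmas hold for the barred quantities.

\section{Upper bounds under general distance functions}\label{sec:upper}

Write $\FVD$ for the farthest-site diagram. Each of the following conditions is understood for all $S'\subseteq S$.
\begin{description}
\item[C1] Every region of $\VD(S')$ is nonempty and connected.
\item[C2] Every face of $\FVD(S')$ is unbounded, and every bisector meets $\Gamma$ exactly twice.
\item[V3] The edges of $\VD(S')$ and those of $\FVD(S')$ meet $\Gamma$ equally often.
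\end{description}
Condition V3 is taken from~\cite{BOP25}. That paper also assumes two numerical conditions, which it deduces from nearest regions being nonempty and simply connected and from $\FVD(S')$ being a tree. These geometric properties imply C1 and C2. In particular, C1 and C2 hold for abstract Voronoi diagrams~\cite{Klein,MMR}. Note that C1 alone permits closed bisectors.

Throughout this section, $j\in\{k-1,k\}$.

\subsection{The minimal diagram}

Let $p_a$ be the number of components of $Y_{a,1}$, so that $p=\sum_a p_a$. We use C1 only in the following form: for $s\in S_a$ and any set $R$ of colors other than $a$,
\begin{equation}\label{eq:conn}
Q(s,R):=V_s\cap\bigcap_{b\in R}D_{ab}\quad\text{is nonempty and connected.}
\end{equation}
Define the \emph{slack} by $\sigma_{a,i}:=2p_a-y_{a,i}$ for $i<k$, and $\sigma_{a,k}:=2n_a-y_{a,k}$. With $P_{k-1}:=(k-1)p$ and $P_k:=(k-1)p+n$, we have
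\begin{equation}\label{eq:A}
A_j=2P_j-j(j+1)-U_j-\sum_a\sum_{i\le j}\sigma_{a,i}.
\end{equation}

\begin{lemma}\label{lem:slack}
Assume C1, and let $1\le i\le k$.
\begin{enumerate}[(i)]
\item $\sigma_{a,i}\ge0$, and $\sigma_{a,k}\ge g_a$.
\item If $\Gamma\subset Y_{a,i}$, then $\sigma_{a,i}\ge2$, unless $p_a=1$ and $Y_{a,i}=\Plane$.
\item If $p_a=1$ and $Y_{a,j}=\Plane$, then $\sum_{i\le j}\sigma_{a,i}\ge 2\,|\{b:\Gamma\subset D_{ab}\}|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be one of the sets $Y_{a,i}$ or $D_{ab}$, and let $s\in S_a$. For $x\in X\cap V_s$, let $R$ be the set of colors strictly farther than $a$ at $x$. Then $Q(s,R)$ lies in $X\cap V_s$, and it contains both $x$ and the nonempty set $V_s\cap Y_{a,1}$. Hence $X\cap V_s$ is connected and meets $Y_{a,1}$. Every component of $X$ meets some $V_s$, and so contains a component of $Y_{a,1}$. Thus $X$ has at most $p_a$ components, $p_a\le n_a$, and each $Y_s$ is connected.

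This proves (i) and (ii) for $i<k$. For $i=k$, Lemma~\ref{lem:top} gives
\[ \sigma_{a,k}\ge 2\sum_{s\in S_a}\bigl(1-\chi(Y_s)\bigr)+g_a, \]
which proves (i). Suppose that $\Gamma\subset Y_{a,k}$. If $Y_{a,k}=\Plane$, then $\beta_a=0$ and $\sigma_{a,k}=2n_a-2\ge2p_a-2$. Otherwise, either $g_a\ge2$, or by G2 a single set $Y_s$ contains $\Gamma$ and therefore has a hole. This proves (ii).

Under the hypothesis of (iii), $\sigma_{a,i}\ge2-2\chi(Y_{a,i})$ for all $i\le j$, since $\beta_a=0$ if $j=k$. By~\eqref{eq:rank}, the sum is at least $2\sum_{b\ne a}(1-\chi(D_{ab}))$. Each $D_{ab}$ is connected, so each term is nonnegative. Since $D_{ba}\ne\emptyset$, the set $D_{ab}$ has a hole whenever it contains $\Gamma$.
\end{proof}

For uncolored abstract sites one has $U_j\ge j(j+1)$~\cite{Bohler}. For colors this can fail, but the slack makes up the difference.

\begin{lemma}\label{lem:trade}
Under C1, $\;U_j+\sum_a\sum_{i\le j}\sigma_{a,i}\ge j(j+1)$.
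\end{lemma}
\begin{proof}
Fix $\omega\in\Gamma$ on no bisector, and number the colors so that $d_1(\omega)<\dots<d_m(\omega)$. For $a\le j$, let $c_a$ count the swaps of level at most $j$ between $a$ and a color $b>a$. We have $U_j\ge\sum_{a\le j}c_a$, and all slacks are nonnegative. So it suffices to show that
\begin{equation}\label{eq:percolor}
c_a+\sum_{i\le j}\sigma_{a,i}\ge 2(j-a+1)\qquad\text{for } 1\le a\le j.
\end{equation}

Along $\Gamma$, the function $|\{b>a:d_b\le d_a\}|$ changes by unit steps and vanishes at $\omega$. Let $h$ be its maximum. For each $1\le l\le h$ it passes between $l-1$ and $l$ at least twice. Each such step is a swap of level at most $a+l-1$ between $a$ and a later color. If $h\ge j-a+1$, this proves~\eqref{eq:percolor}.

Now let $h\le j-a$. Then every swap of $a$ with a later color is counted in $c_a$, and $c_a\ge2h$. Moreover $r_a\le a+h$ on $\Gamma$, so $\Gamma\subset Y_{a,i}$ for the $j-a-h+1$ indices $a+h\le i\le j$. Lemma~\ref{lem:slack}(ii) gives~\eqref{eq:percolor}, unless $p_a=1$ and $Y_{a,j}=\Plane$.

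In that remaining case, each color $b>a$ either swaps with $a$ at least twice or satisfies $\Gamma\subset D_{ab}$. By Lemma~\ref{lem:slack}(iii), the left side of~\eqref{eq:percolor} is at least $2(m-a)\ge2(j-a+1)$.
\end{proof}

\begin{theorem}\label{thm:min}
If C1 holds and $\CVD_1(S)$ has at most $p$ faces, then for $1\le k\le m-1$ the diagram $\CVD_k(S)$ has at most $\Phi_k(n,p)=4k(p-k)+2n-4p$ vertices.
\end{theorem}
\begin{proof}
Since $\Phi_k$ is nondecreasing in $p$, we may assume that there are exactly $p$ faces. By~\eqref{eq:A} and Lemma~\ref{lem:trade}, $A_j\le2P_j-2j(j+1)$. Adding the cases $j=k-1$ and $j=k$ gives $\nu_k\le4(k-1)p+2n-4k^2=\Phi_k(n,p)$.
\end{proof}

\subsection{The maximal diagram}

Define the \emph{excess} by $e_{a,i}:=\bar y_{a,i}+2\chi(\bar Y_{a,i}\cap\Gamma)$. Here an open arc of $\Gamma$ has $\chi=-1$, and $\chi(\Gamma)=0$. The endpoints of the arcs of the sets $\bar Y_{a,i}\cap\Gamma$ are the swaps of level $i$, and each swap ends two arcs. So $\sum_a\chi(\bar Y_{a,i}\cap\Gamma)=-\bar u_i$, and
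\begin{equation}\label{eq:Abar}
\bar A_j=\bar U_j-j(j+1)+\sum_a\sum_{i\le j}e_{a,i}.
\end{equation}

\begin{lemma}\label{lem:excess}
Assume C2, and let $1\le i\le k$.
\begin{enumerate}[(i)]
\item If $\bar Y_{a,i}\ne\Plane$, then $e_{a,i}\le0$ when $i<k$, and $e_{a,i}\le\bar g_a$ when $i=k$.
\item If $\bar Y_{a,i}=\Plane$, then $e_{a,i}=2$.
\item If $\bar Y_{a,j}=\Plane$, then $\sum_{i\le j}e_{a,i}\le2\,|\{b:\bar D_{ab}=\Plane\}|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\psi(X):=\chi(X)+\chi(X\cap\Gamma)$ is additive, and $\psi(\Plane)=1$. Let $X\ne\Plane$ be open with all components unbounded. Then $\psi(X)\le0$, because either every component contains an arc of $X\cap\Gamma$, or $X$ contains $\Gamma$, is connected, and has a hole. Every component of $\bar Y_{a,i}$, $\bar Y_s$, or $\bar D_{ab}$ contains a face of some $\FVD(S')$, and so is unbounded.

This gives (i) for $i<k$. For $i=k$, combine Lemma~\ref{lem:top} with $\chi(\bar Y_{a,k}\cap\Gamma)=\sum_s\chi(\bar Y_s\cap\Gamma)+\bar g_a$ to obtain $e_{a,k}\le2\sum_s\psi(\bar Y_s)+\bar g_a\le\bar g_a$. Claim (ii) is immediate from the definition. For (iii), identity~\eqref{eq:rank} gives
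\[ \sum_{i\le j}e_{a,i}=2\sum_{i\le j}\psi(\bar Y_{a,i})=2(j-m+1)+2\sum_{b\ne a}\psi(\bar D_{ab}), \]
and $j\le m-1$.
\end{proof}

The next observation is of a kind familiar from bounds on $(\le k)$-levels of lines.

\begin{lemma}\label{lem:intervals}
Let $I_0,\dots,I_r$ be bounded open intervals, possibly empty. Define
$f(x):=\max\{0,\;j-|\{l\ge1:x\notin I_l\}|\}$ for $x\in I_0$, and $f(x):=0$ elsewhere. Then the upward jumps of $f$ sum to at most $j$, and so do its downward jumps.
\end{lemma}
\begin{proof}
The first jump raises $f$ to $j-h$, where $h$ of the intervals $I_1,\dots,I_r$ miss the points just after the jump. Every later unit of increase is caused by the left endpoint of one of these $h$ intervals. The total decrease equals the total increase.
\end{proof}

A \emph{cluster} is a nonempty set $C$ of sites of one color. Put $\bar d_C:=\max_{s\in C}\delta_s$. Two disjoint clusters $C$ and $C'$ are \emph{separated} if $\bar d_C-\bar d_{C'}$ changes sign exactly twice along $\Gamma$. Under C2, any two single sites are separated.

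Fix a partition of $S$ into $q$ pairwise separated clusters, of which $q_a$ have color $a$. Let $w_{a,i}$ count the points of $\bar Y_{a,i}\cap\Gamma$ at which the farthest cluster of color $a$ changes. Put
\[ W_j:=\bar U_j+\sum_a\sum_{i\le j}w_{a,i}. \]
Part (ii) of the next lemma is the upper bound on switches in circular sequences from~\cite{Bohler,BOP26}, applied to clusters. We include a short proof.

\begin{lemma}\label{lem:W}
Under C2:
\begin{enumerate}[(i)]
\item $\bar\nu_k\le W_{k-1}+W_k-2k^2+2(n-q)$.
\item $W_j\le 2jq-j(j+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By~\eqref{eq:Abar} and Lemma~\ref{lem:identity}, it suffices to show for each color $a$ that $\sum_{i\le j}(e_{a,i}-w_{a,i})$ is at most $0$ for $j=k-1$, and at most $2(n_a-q_a)$ for $j=k$.

If $q_a=1$ and $\bar Y_{a,j}=\Plane$, this follows from Lemma~\ref{lem:excess}(iii), since separation rules out $\bar D_{ab}=\Plane$. Otherwise we argue term by term. If $\bar Y_{a,i}=\Plane$, then $q_a\ge2$, so separation gives $w_{a,i}\ge2=e_{a,i}$. If $\bar Y_{a,i}\ne\Plane$, we apply Lemma~\ref{lem:excess}(i), together with $\bar g_a\le w_{a,k}+2(n_a-q_a)$ when $i=k$. The last inequality holds because the farthest sites of a cluster $C$ along $\Gamma$ form a cyclic Davenport--Schinzel sequence of order $2$, which has at most $2|C|-2$ changes~\cite{SA}.

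(ii) Cut $\Gamma$ at a point $\omega$ on no bisector, and order the clusters by decreasing $\bar d_C(\omega)$. Fix a cluster $C$. For each earlier cluster $C'$, the set $\{\bar d_C>\bar d_{C'}\}$ meets $\Gamma\setminus\{\omega\}$ in an interval. Let $I_0$ be the intersection of these intervals over the earlier clusters having the color of $C$, or all of $\Gamma\setminus\{\omega\}$ if there are none. For every other color $b$ that has an earlier cluster, define $I_b$ in the same way. Let $f_C$ be the function of Lemma~\ref{lem:intervals}. The jumps of all the functions $f_C$ sum to at most $2jq$ in absolute value.

Each event counted in $W_j$ is a tie between some cluster $C$ and an earlier cluster. Suppose that $l<j$ colors are strictly farther at this tie.
\begin{itemize}
\item If the earlier cluster has another color $b$, the event contributes $1$ to $W_j$. It is an endpoint of $I_b$ inside $I_0$, and $f_C$ jumps by $1$ there.
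\item If the colors agree, the event contributes $j-l$. It is an endpoint of $I_0$, and $f_C$ jumps by at least $j-l$ there.
\end{itemize}
In addition, for $a\le j$, the first cluster of the $a$-th farthest color at $\omega$ has a jump of size $j-a+1$ at each end of $\Gamma\setminus\{\omega\}$. These unused jumps sum to $j(j+1)$.
\end{proof}

Substituting (ii) into (i) gives $\bar\nu_k\le2(2k-1)q-4k^2+2(n-q)$. Thus:

\begin{theorem}\label{thm:max}
If C2 holds and $S$ is partitioned into $q$ pairwise separated clusters, then for $1\le k\le m-1$ the diagram $\mCVD_k(S)$ has at most $\Phi_k(n,q)=4k(q-k)+2n-4q$ vertices.
\end{theorem}

\subsection{Both diagrams together}

\begin{lemma}\label{lem:antipodal}
Assume C2 and V3.
\begin{enumerate}[(i)]
\item The ends of two bisectors that share a site alternate along $\Gamma$.
\item $U_j=\bar U_j$ and $g_a=\bar g_a$.
\item $\Gamma\subset\bar Y_{a,i}$ implies $\Gamma\subset Y_{a,i}$, and $\Gamma\subset\bar D_{ab}$ implies $\Gamma\subset D_{ab}$.
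\end{enumerate}
\end{lemma}
\begin{proof}
The six orders of three sites form a hexagon, whose edges alternately exchange the nearest two and the farthest two sites. Along $\Gamma$, the order performs a closed walk of length six on this hexagon. By V3 it makes three steps of each kind. A closed walk of winding number zero uses every edge an even number of times, so our walk goes once around the hexagon. This proves (i).

Opposite edges of the hexagon exchange the same pair, once as the nearest two and once as the farthest two. Hence, for any sites $s$ and $t$:
\begin{quote}
$(*)$ the set $I$ of sites nearer than $s$ and $t$ at one end of their bisector equals the set of sites farther than $s$ and $t$ at the other end.
\end{quote}
Whether an end is counted in $U_j$ or in $g_a$ depends only on $s$, $t$, and $I$. So $(*)$ proves (ii).

For (iii), suppose that $\Gamma\not\subset Y_{a,i}$. Then some $x\in\Gamma\setminus Y_{a,i}$ lies on no bisector. Let $s$ be the nearest site of color $a$ at $x$, and let $L$ be the set of sites nearer than $s$. The set $L$ avoids color $a$ and contains at least $i$ colors. Move along $\Gamma$ to the next end of a bisector of $s$, say with $t$. In the notation of $(*)$, $L$ is $I$ or $I\cup\{t\}$. Hence, on one side of the other end, $L$ is exactly the set of sites farther than $s$. A point there is not in $\bar Y_{a,i}$. The same argument, with $L$ containing color $b$, applies to $D_{ab}$.
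\end{proof}

\begin{theorem}\label{thm:total}
If C1, C2, and V3 hold and $\CVD_1(S)$ has $p$ faces, then for $1\le k\le m-1$,
\[ \nu_k+\bar\nu_k\le 4k(p-k)+2n-4p. \]
\end{theorem}
\begin{proof}
We claim that $\sum_{i\le j}e_{a,i}\le\sum_{i\le j}\sigma_{a,i}$ for every color $a$. If $p_a=1$ and $Y_{a,j}=\bar Y_{a,j}=\Plane$, this follows from parts (iii) of Lemmas~\ref{lem:slack}, \ref{lem:excess}, and~\ref{lem:antipodal}.

Otherwise $e_{a,i}\le\sigma_{a,i}$ holds for each $i\le j$. If $\bar Y_{a,i}\ne\Plane$, use Lemmas~\ref{lem:slack}(i) and~\ref{lem:excess}(i) with $g_a=\bar g_a$. If $\bar Y_{a,i}=\Plane$, then $\Gamma\subset Y_{a,i}$, and the exception in Lemma~\ref{lem:slack}(ii) has been excluded. So $\sigma_{a,i}\ge2=e_{a,i}$.

Adding~\eqref{eq:A} and~\eqref{eq:Abar}, and using $U_j=\bar U_j$, we get $A_j+\bar A_j\le2P_j-2j(j+1)$. Summing over $j\in\{k-1,k\}$ finishes the proof.
\end{proof}

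Condition V3 also gives a colored counterpart of the Alon--Gy\H{o}ri bound on $(\le k)$-sets~\cite{AG}. This improves the worst case of the maximal diagram.

\begin{theorem}\label{thm:half}
If C2 and V3 hold and exactly $m_1$ colors consist of a single site, then
\[ \bar\nu_k\le(2k-1)(n+m_1)-2k^2 . \]
\end{theorem}
\begin{proof}
Take the single sites as clusters. By Lemma~\ref{lem:W}(i), it suffices to show that $W_j\le j(n+m_1)$. For $s\in S_a$, let $\alpha_s$ be the total number of open arcs among the components of the sets $\bar V_s\cap\bar Y_{a,i}\cap\Gamma$ with $i\le j$. Counting endpoints gives $W_j=\sum_s\alpha_s$.

Fix $s$, and let $J_t:=\{x\in\Gamma:\delta_s(x)>\delta_t(x)\}$. By Lemma~\ref{lem:antipodal}(i), every $J_{t'}$ meets $J_t$ in an interval, and likewise the complementary arc of $J_t$.

Suppose that $s$ shares its color with another site $t$. Apply Lemma~\ref{lem:intervals} inside $J_t$, with $I_0=\bar V_s\cap\Gamma$ and $I_b=J_t\cap\bigcap_{t'\in S_b}J_{t'}$ for $b\ne a$. The sets defining $\alpha_s$ are the sets $\{f\ge j+1-i\}$, so $\alpha_s$ is the sum of the upward jumps of $f$. Hence $\alpha_s\le j$.

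If $s$ is alone in its color, choose any $t\ne s$ and apply the lemma to both $J_t$ and its complementary open arc. This gives $\alpha_s\le2j$.
\end{proof}

\section{Constructions attaining the bounds}\label{sec:tight}

Both constructions use $k$ \emph{background} sites $b=1,\dots,k$, each with its own color. The other sites are called \emph{walls}.

\begin{theorem}\label{thm:tightmin}
For all $1\le k<m\le p\le n$ there are $n$ sites in $m$ colors satisfying C1, with every bisector an unbounded simple curve, such that $\CVD_1(S)$ has at most $p$ faces and $\nu_k=\Phi_k(n,p)$.
\end{theorem}
\begin{proof}
Let $\rho(t):=k^2(1+t)$ for $t\le0$, and $\rho(t):=k^2/(1+4k^2t)$ for $t\ge0$. This function increases strictly to $\rho(0)=k^2$ and then decreases strictly. Also $\rho(-1)=0$ and $0<\rho(1)<1/4$. For the background sites $b$ and for $n-k$ walls $s$, put
\[ \delta_b(x,y):=-(y-b)^2+(b/k)^3\max\{0,-x\},\qquad \delta_s(x,y):=-\rho(x-x_s). \]
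The abscissae $x_s$ start at $2$. The first $p-k-1$ gaps between them are \emph{wide}, of length $2$. The other $n-p$ gaps are \emph{narrow}, of a small length $\varepsilon$. The wide gaps split the walls into $p-k$ groups. Color the groups so that all $m-k$ remaining colors are used.

\emph{Bisectors.} Two background sites are tied along the graph of a function of $x$. For $x\le0$, all walls are farther than all background sites. So a wall $s$ and a background site $b$ are tied exactly along the unbounded simple curve $(y-b)^2=\rho(x-x_s)$. Two walls are tied along one vertical line, with a common value $-\mu$. Here $0<\mu<1/4$ for walls of different groups, and $\mu>k^2/4$ within a group.

\emph{General position.} No three walls are tied. The function $\delta_b+y^2$ is a polynomial in $b$, of degree $2$ if $x\ge0$ and of degree $3$ if $x<0$. So three background sites are tied only where $x<0$, and four are never tied. For $x\ge0$, a tie of two background sites has value $-(b-b')^2/4$, which differs from every $-\mu$. Thus no four sites are tied. At each triple tie the three gradients are not collinear, so the bisectors cross.

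\emph{Condition C1.} Consider a subset of the sites, and let $B$ be its set of background sites. If $B=\emptyset$, the regions are vertical slabs. Otherwise, the region of a wall $s$ is the part of its slab where $\max_{b\in B}(y-b)^2<\rho(x-x_s)$. Its vertical sections are intervals with a common midpoint, lying over an interval of abscissae that contains $x_s$. So it is nonempty and connected.

Now let $b\in B$. In the half-plane $x\le0$, the region of $b$ is convex, since differences of background functions are affine there. This part is nonempty, because $-b^2+|x|(b/k)^3$ is strictly convex in $b\ge1$ for large $|x|$. From a point of the region with $x>0$, we can move vertically away from the line $y=b$ until $|y-b|>k$, and then horizontally to $x=0$, without leaving the region. Thus C1 holds.

In a narrow gap, the two neighboring walls are the nearest sites at the point of their bisector with $y=(k+1)/2$. So $\CVD_1(S)$ has at most $k+(p-k)=p$ faces.

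\emph{Counting.} The function $\max_s\rho(x-x_s)$ equals $k^2$ at each $x_s$ and has one local minimum, of value $\mu$, in each gap. We find the following vertices of $\CVD_k(S)$.
\begin{itemize}
\item At the minimum in a wide gap, take the $2k$ points $y=b\pm\sqrt\mu$. Two walls and $b$ are tied there, and exactly the other $k-1$ background sites are nearer.
\item At the minimum in a narrow gap, the two points $y=1-\sqrt\mu$ and $y=k+\sqrt\mu$ have the same property.
\item On each side of each group, there is an abscissa at which the function equals $1/4$. Take the $k-1$ points $y=b+\frac12$ with $b<k$. One wall, $b$, and $b+1$ are tied there, and exactly the other $k-2$ background sites are nearer.
\end{itemize}
Their number is $2k(p-k-1)+2(n-p)+2(k-1)(p-k)=\Phi_k(n,p)$. By Theorem~\ref{thm:min} there are no others.
\end{proof}

\begin{theorem}\label{thm:tightmax}
For all $1\le k<m\le q\le n$ there are $n$ sites in $m$ colors satisfying C2 and forming $q$ pairwise separated clusters, such that $\bar\nu_k=\Phi_k(n,q)$.
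\end{theorem}
\begin{proof}
We work in the half-plane $y>0$, which is homeomorphic to $\Plane$. The line $y=0$ thus lies at infinity. Let $R:=k+2$ and $\ell:=q-k$, and put
\[ \delta_b(x,y):=(y-b)^2,\qquad \delta_s(x,y):=R^2-(x-x_s)^2\quad(1\le s\le\ell), \]
where consecutive $x_s$ are $2\sqrt{R^2-1/8}$ apart. Replace the last wall by $n-q+1$ copies with the functions
\[ R^2-(x-x_\ell)^2-\varepsilon(z-z_l)^2,\qquad z:=\min\bigl\{1,\max\{|x-x_\ell|,\,y-3R\}\bigr\}, \]
where the numbers $z_l\in(0,1)$ are distinct and $\varepsilon>0$ is small. The copies form one cluster, and every other site is a cluster by itself. Color the $\ell$ wall clusters using all $m-k$ remaining colors.

\emph{Bisectors.} Each bisector is one of four kinds: a horizontal line, a vertical ray, a slightly perturbed circle cut open by the line $y=0$, or (for two copies) a level curve of $z$. Each has two ends. This remains true when a copy is replaced by the maximum of all copies, so the clusters are separated.

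Walls of consecutive clusters are tied at a value near $1/8$, more distant walls at a negative value, and two copies at a value above $k^2$. Two background sites are tied at a value in $[1/4,k^2/4]$. No three walls and no three background sites are tied. So general position holds as before.

\emph{Condition C2.} From a point in a farthest region of $b$, we reach infinity by moving vertically away from the line $y=b$. From a point in a farthest region of a wall $s$, first move horizontally into the strip $|x-x_s|\le1$. If $y>3R$, then no background site is present in the subset, and we descend to $y=3R$ within the strip keeping $z$ constant. Then move straight down. The path stays in the region, because $\delta_s>k^2$ in the strip and each $\delta_b$ is convex in $y$.

\emph{Counting.} As in the previous proof, each of the $\ell-1$ gaps gives $2k$ vertices, and each of the $\ell$ wall clusters gives $2(k-1)$. Each of the $n-q$ bisectors between consecutive copies has two vertical sides. If $\mu$ is the common value of the two copies on such a side, its point with $y=k+\sqrt\mu$ is a vertex. The total is $\Phi_k(n,q)$, and by Theorem~\ref{thm:max} there are no others.
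\end{proof}

Condition V3 cannot be removed from Theorem~\ref{thm:total}, or from its predecessor in~\cite{BOP25}. For $k=1$ and $m=p=n=3$, the two vertices found in Theorem~\ref{thm:tightmin} belong to both diagrams. So $\nu_1+\bar\nu_1=4$, while $\Phi_1(3,3)=2$.

\section{Applications to points and polygons}\label{sec:appl}

\paragraph{Convex distance functions.}
Here $\delta_s(x)=\|x-s\|_B$, where $B$ is a convex body with the origin in its interior.

\begin{corollary}\label{cor:points}
Let $S$ be a set of $n$ points with $m$ colors, in general position under a convex distance function, and let $1\le k\le m-1$.
\begin{enumerate}[(i)]
\item If $\CVD_1(S)$ has $p$ faces, then $\nu_k+\bar\nu_k\le4k(p-k)+2n-4p$.
\item If every color has at least two points, then $\bar\nu_k\le(2k-1)n-2k^2$.
\item If the color classes have disjoint convex hulls, then $\bar\nu_k\le4k(m-k)+2n-4m$.
\end{enumerate}
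\end{corollary}
\begin{proof}
First let $B$ be smooth and strictly convex, and let no three points be collinear. Then C1, C2, and V3 hold, and the sets of nearer sites at the two ends of a bisector are the two sides of the line through its sites~\cite[Section~4]{BOP25}. In particular, two colors swap in the maximal order once for each outer common tangent of their hulls. Classes with disjoint hulls are therefore separated. Now apply Theorems~\ref{thm:total}, \ref{thm:half}, and~\ref{thm:max}.

In general, approximate $B$ and $S$ by such an instance in general position, as in~\cite{BOP25}. Around a vertex defined by $s,t,u$, the map $(\delta_s-\delta_t,\delta_s-\delta_u)$ has winding number $\pm1$. So the vertex survives a small perturbation, with the same set of nearer sites. Adjacencies in $\VD(S)$ also survive, so $p$ does not increase.
\end{proof}

Bound (i) is attained in the Euclidean plane whenever $n\ge p=m>2k$. Start with $p$ generic points of distinct colors, whose two diagrams have $4k(p-k)-2p$ vertices in total~\cite{BOP25}. Through one point, of color $a$, choose a generic line with at least $k$ points on each side. Replace that point by $n-p+1$ very close points of color $a$ along the line, and perturb them slightly. The old vertices survive. Each of the $n-p$ edges of $G_a$ between consecutive new points leaves $Y_{a,k}$ in both directions, which adds $2(n-p)$ vertices.

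Bound (ii) is attained up to an additive $O(k^3)$ for even $n>2k$. With distinct colors, $n$ generic points in convex position give $\bar\nu_k=(2k-1)n-2k^2$~\cite{Lee}. Color them by a uniformly random perfect matching. A vertex survives if its three defining sites and its at most $k-1$ farther sites receive distinct colors. This fails with probability at most $\binom{k+2}{2}/(n-1)$.

\paragraph{Disjoint polygons.}
For polygonal sites, the vertices of the diagram include all breakpoints, at which the nearest corner or edge of one of the two tied polygons changes. We measure the Euclidean distance $d_a$ to the boundary of the $a$-th polygon. Since the polygons are disjoint, this gives the same diagrams as the distance to the polygons themselves.

Take the corners and the open edges as sites. Let $V_s$ be the interior of the set of points whose nearest point on that polygon's boundary is unique and lies in $s$. Then $G_a$ consists of the medial axis and of perpendiculars to the edges at the corners, and it satisfies G2. By general position we mean that G1 and G3 hold, as they do generically.

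\begin{corollary}\label{cor:polygons}
For $1\le k\le m-1$, the order-$k$ Voronoi diagram of $m$ disjoint simple polygons in general position with $N$ corners in total has at most
\[ 4k(m-k)+4(N-m) \]
vertices. Its worst-case complexity is $\Theta(k(m-k)+N)$ for all $N\ge3m$.
\end{corollary}
\begin{proof}
The proof of Theorem~\ref{thm:min} used only G1--G3 and~\eqref{eq:conn}, so we check~\eqref{eq:conn}. With any point $x$, the set $Q(s,R)$ contains the open segment from $x$ to its nearest point on $s$. By disjointness, it also contains a neighborhood of $s$ if $s$ is an open edge, and a small sector of $V_s$ at $s$ if $s$ is a corner. So it is nonempty and connected.

For the same reason, every point of $Y_{a,1}$ is joined within $Y_{a,1}$ to the boundary of the $a$-th polygon, which is connected. Hence $p=m$ and $n=2N$, and the vertex bound follows. Equation~\eqref{eq:level} gives $u_k\le2m+\nu_k$. Every closed curve in the diagram contains a vertex, as it consists of line segments and parabolic arcs. So the numbers of edges and faces are $O(\nu_k+m)$.

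For the lower bound, take $m$ generic points in convex position. Their order-$k$ diagram has $2k(m-k)-m$ vertices~\cite{Lee}. For any one of the points, of color $a$, there is an open set on which it is the farthest. Replace this point by a tiny convex polygon with $N-3m+3$ edges, such that all but two of the outer edge normals point toward that set. Replace the other points by tiny triangles. The old vertices survive, and $2(N-3m+1)$ perpendiculars of $G_a$ cross $\partial Y_{a,k}$. Since $k(m-k)\ge m-1$, the total is $\Omega(k(m-k)+N)$.
\end{proof}

\section{The colorful Clarkson--Shor bound for arbitrary colorings}\label{sec:cs}

Now let $S$ be any set of $n$ colored objects. A \emph{configuration} $f$ has a defining set $D_f\subseteq S$ of size at most $d$, and a conflict set $C_f\subseteq S\setminus D_f$~\cite{CS}. Let $T_0$ be a nondecreasing function such that, for every $S'\subseteq S$, at most $T_0(|S'|)$ configurations satisfy $D_f\subseteq S'$ and $C_f\cap S'=\emptyset$. Following~\cite{BOP25}, call $f$ \emph{colored} if $D_f$ and $C_f$ share no color. Its \emph{weight} is the number of colors in $C_f$.

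The argument of~\cite{BOP25} samples whole color classes, so one large class can make the sample large. We instead select large classes more often and thin them out.

\begin{theorem}\label{thm:cs}
For every color assignment and every $k\ge1$, the number of colored configurations of weight at most $k$ is at most
\[ 4\,\bigl(8(d+1)k\bigr)^d\;T_0\bigl(d+\lfloor n/k\rfloor\bigr). \]
\end{theorem}
\begin{proof}
Put $\tau:=1/(8(d+1)k)$ and $\pi_a:=\frac14\bigl(\frac1k+\frac{n_a}{n}\bigr)$, so that $\tau\le\pi_a\le\frac12$. Activate each color $a$ with probability $\pi_a$. Then put each object of an active color $a$ into a sample $S'$ with probability $\tau/\pi_a$. All choices are independent.

Fix a colored configuration $f$ of weight at most $k$. Let $E_f$ be the event that $D_f\subseteq S'$ and no color of $C_f$ is active. The first requirement has probability at least $\tau^d$. The second has probability at least $1/2$, because the $\pi_a$ of any $k$ or fewer colors sum to at most $1/2$. The two requirements concern disjoint sets of colors, so $\Pr[E_f]\ge\tau^d/2$.

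Condition on $E_f$. Each of the at most $d$ colors of $D_f$ contributes at most $n_a\tau/\pi_a\le4\tau n$ objects to $S'\setminus D_f$ in expectation. All other colors together contribute at most $\tau n$. So the expected size of $S'\setminus D_f$ is at most $4(d+1)\tau n=n/(2k)$. By Markov's inequality, $|S'|\le d+\lfloor n/k\rfloor$ with conditional probability at least $1/2$.

Let $Z$ count the events $E_f$ that occur if $|S'|\le d+\lfloor n/k\rfloor$, and let $Z:=0$ otherwise. Always $Z\le T_0(d+\lfloor n/k\rfloor)$, while each $f$ contributes at least $\tau^d/4$ to the expectation of $Z$.
\end{proof}

For points in $\Real^d$, take as configurations the open half-spaces bounded by a hyperplane through $d$ of the points. Each is in conflict with the points it contains. The colored configurations of weight at most $k$ are the \emph{colored $(\le k)$-facets}. The Upper Bound Theorem gives $T_0(x)=O(x^{\lfloor d/2\rfloor})$. Together with the lifting to the paraboloid in $\Real^{d+1}$, this yields:

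\begin{corollary}
Fix $d$ and let $1\le k\le m$. A set of $n$ points in general position in $\Real^d$ with $m$ colors has $O(k^{\lceil d/2\rceil}n^{\lfloor d/2\rfloor})$ colored $(\le k)$-facets. Its minimal and maximal Euclidean color Voronoi diagrams of all orders up to $k$ have $O(k^{\lfloor d/2\rfloor+1}n^{\lceil d/2\rceil})$ vertices in total.
\end{corollary}

The first bound is tight already for $m=n$~\cite{CS}. For $k=m$ it agrees, by duality, with the bound of Aronov et al.~\cite{Aronov} on the whole arrangement of $m$ convex polyhedra.

The question in~\cite{BOP25} is phrased with the exponent $c$, the number of colors in $D_f$, in place of $d$. Theorem~\ref{thm:cs} proves that form for $c=d$, and it can fail for $c<d$. For example, let two classes of linear size span a cyclic polytope in $\Real^6$ with $\Theta(n^3)$ bichromatic facets, and place all other colors inside. These facets have weight $0$, whereas $k^2(n/k)^3=n^3/k$.

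\section{Concluding Remarks}\label{sec:concl}

The maximum number of vertices is now known exactly for the minimal diagram under C1, and for the maximal diagram under C2. We have not determined the exact maximum of $\nu_k+\bar\nu_k$ for Euclidean points in every range. Our construction attains $\Phi_k(n,p)$ when $p=m>2k$. What is the maximum in the other cases? We also do not know whether the example of Theorem~\ref{thm:tightmax} can be made to satisfy C1 as well.

Our results are combinatorial. Corollary~\ref{cor:polygons} suggests an algorithmic question: can the order-$k$ diagram of disjoint polygons be built in time near-linear in $k(m-k)+N$?

\end{document}
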